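\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Zed}{\mathfrak{Z}}
\newcommand{\Eich}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLZ}{\operatorname{SL}_2(\Z)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Eis}{\operatorname{Eis}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

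\title[Poles of Weierstrass mock modular forms]{On the poles of Weierstrass mock modular forms and a Chowla--Selberg formula for their heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the poles of the Weierstrass mock modular form of an elliptic curve over $\Q$ become equidistributed on the modular surface as the conductor grows. For semistable curves we show that their $j$-invariants are integral away from $2$, express their mean Faltings height through the symmetric square $L$-function, and determine their $p$-adic distribution at the primes of bad reduction.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $f(\tau)=\sum_{n\geq1}a(n)q^n$, $q=e^{2\pi i\tau}$, be the newform of an elliptic curve over $\Q$ of conductor $N$. Its Eichler integral $\Eich(\tau)=\sum_{n\geq 1}a(n)q^n/n$ is invariant under $\Gamma_0(N)$ up to a lattice $\Lambda$ of periods. It induces the modular parametrization $\phi\colon X_0(N)\to E=\C/\Lambda$ of the optimal curve in the isogeny class. Following an idea of Guerzhoy, Alfes, Griffin, Ono, and Rolen \cite{AGOR} inserted $\Eich$ into the Weierstrass $\zeta$-function of $\Lambda$. They related the resulting \emph{Weierstrass mock modular form} $\Zed_E$ to central values and derivatives of the quadratic twists of $L(E,s)$. Beneish and Mertens \cite{BM} then used $\Zed_E$ to generate all harmonic Maa{\ss} forms of weight $0$ in six levels, and deduced dimension formulas for orbifolds of holomorphic vertex operator algebras.

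The second application depends on the fact that $\Zed_E$ is holomorphic on the upper half-plane $\HH$ when $X_0(N)$ has genus $1$ \cite{AM}. In general, $\Zed_E$ has a pole at every $\tau$ with $\Eich(\tau)\in\Lambda$, and describing these points is recorded as an open problem in \cite[Section 2.4]{BM}. Earlier work has mostly looked for CM points among them. Kodgis \cite{Kodgis} found examples by computation, Peluse \cite{Peluse} explained many of them, and Griffin and Hales \cite{GH} gave a method for computing fibres of $\phi$ together with a sufficient condition for CM.

In this paper we describe the poles as a whole. They turn out to share three basic properties of CM points, which we first recall. Here $h_F(\tau)$ is the stable Faltings height of $\C/(\Z\tau+\Z)$, normalized as in \eqref{eqFaltings}, and $\gamma$ is Euler's constant.

\begin{theorem*}[Duke \cite{Duke}; classical; Chowla--Selberg \cite{CS}]
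The CM points of fundamental discriminant $D$ become equidistributed in $\SLZ\backslash\HH$ as $D\to-\infty$. For each such point $\tau$, the number $j(\tau)$ is an algebraic integer, and
$$h_F(\tau)=\frac14\log|D|+\frac12\frac{L'}{L}(\chi_D,1)-\frac\gamma2-\log(\sqrt2\,\pi).$$
\end{theorem*}

Throughout, $E$ is optimal and $d=\deg\phi$. Let $\calP_E$ be the set of poles of $\Zed_E$ in $\Gamma_0(N)\backslash\HH$, each counted with the ramification index of $\phi$. These are algebraic points of $X_0(N)$. With or without multiplicities, their number is $d\,(1+O_\eps(N^{-1/6+\eps}))$, see Lemma \ref{lemcount}. Our first result holds for all conductors.

\begin{theorem}\label{thmequi}
Let $E$ run through any sequence of optimal elliptic curves over $\Q$ with $N\to\infty$. Then for every bounded continuous function $\psi$ on $\SLZ\backslash\HH$ we have
$$\frac1d\sum_{\tau\in\calP_E}\psi(\tau)\longrightarrow\frac3\pi\int_{\SLZ\backslash\HH}\psi(\tau)\,\frac{dx\,dy}{y^2}.$$
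The same holds for the fibres $\phi^{-1}(w)$ over arbitrary points $w\in E(\C)$.
\end{theorem}

For the arithmetic of the poles we assume that $E$ is semistable, i.e.\ that $N$ is square-free. The symmetric square $L$-function $L(\Sym^2f,s)$, normalized so that its functional equation relates $s$ and $1-s$, then has conductor $N^2$. It takes the place of $L(\chi_D,s)$.

\begin{theorem}\label{thmheight}
Let $N$ be square-free.
\begin{enumerate}[(i)]
\item For every $\tau\in\calP_E$, the number $2^Nj(\tau)$ is an algebraic integer. If $E$ has no rational point of order $2$, then $j(\tau)$ is an algebraic integer.
\item For every $\eps>0$ we have
$$\frac1d\sum_{\tau\in\calP_E}h_F(\tau)=\frac14\log N^2+\frac12\frac{L'}{L}(\Sym^2f,1)+\frac12-\gamma-\log(2\pi^{3/2})+O_\eps(N^{-1/6+\eps}).$$
\end{enumerate}
\end{theorem}

The Riemann hypothesis for $L(\Sym^2f,s)$ would make the second term $O(\log\log N)$, so that the mean height would be asymptotic to $\frac12\log N$. As an example of (i), take the optimal curve of conductor $37$ and rank $0$. Its only pole is one of the two non-cuspidal rational points of $X_0(37)$ \cite[\S5]{MSD}, whose $j$-invariants are $-7\cdot11^3$ and $-7\cdot137^3\cdot2083^3$.

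The analogy with CM points ends at the primes of bad reduction. For $p\mid N$ fix an embedding $\overline\Q\subset\C_p$, let $v_p(p)=1$, and set
$$\theta_p(\tau)=\frac1{12}\,v_p\!\left(\frac{\eta(\tau)^{24}}{\eta(p\tau)^{24}}\right)$$
whenever $j(\tau)$ is algebraic, where $\eta$ is Dedekind's function. At CM points the values of $\theta_p$ accumulate only at $0$ and $1$. At the poles they fill the unit interval evenly.

\begin{theorem}\label{thmpadic}
Let $N$ be square-free and $p\mid N$. For every interval $I\subseteq[0,1]$ we have, uniformly in $p$ and $I$,
$$\frac1d\,\#\{\tau\in\calP_E:\theta_p(\tau)\in I\}=|I|+O_\eps(N^{-1/12+\eps}).$$
All but a proportion $O_\eps(N^{-1/12+\eps})$ of the poles reduce to supersingular points modulo~$p$.
\end{theorem}

\begin{corollary}\label{cortrans}
For square-free $N$, all but a proportion $O_\eps(N^{-1/12+\eps})$ of the poles $\tau$ of $\Zed_E$ are transcendental numbers.
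\end{corollary}

Theorems \ref{thmequi} and \ref{thmheight}(ii) rest on a comparison of a single fibre of $\phi$ with the mass of $f$. Let $\mu_f$ be the probability measure on $\Gamma_0(N)\backslash\HH$ proportional to $|f|^2dx\,dy$. Write $\Delta_0=-y^2(\partial_x^2+\partial_y^2)$ and $\Ht(\tau)=\max_{\alpha\in\SLZ}\Im\alpha\tau$. Sums over fibres of $\phi$ include multiplicities and omit the cusps.

\begin{theorem}\label{thmfibre}
Let $N$ be arbitrary, $w\in E(\C)$, and $T\geq1$. If $\psi$ is a smooth $\Gamma_0(N)$-invariant function on $\HH$ which vanishes where $\Ht>T$, then
$$\frac1d\sum_{\phi(\tau)=w}\psi(\tau)-\int\psi\,d\mu_f\ll_\eps N^{-1/6+\eps}\log(2T)\sup|\Delta_0\psi|.$$
\end{theorem}

\begin{remark}
Potential theory was used to pass from mass to zeros by Shiffman and Zelditch \cite{SZ} and, for modular forms of large weight, by Rudnick \cite{Rudnick}. Here the weight is fixed. The large parameter is instead the ratio of $d$ to the area of $X_0(N)$, and the main task is to bound the potential independently of $w$ and with only a logarithmic loss in $d$. The mass itself is equidistributed by the theorem of Nelson, Pitale, and Saha \cite{NPS}. Theorem \ref{thmheight}(i) is an application of Mazur's formal immersion argument \cite{Mazur}.
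\end{remark}

\begin{remark}
Apart from Theorem \ref{thmheight}(i), our results are statistical. They do not locate individual poles, so they answer the problem in \cite{BM} only in this sense. We have not extended Theorems \ref{thmheight} and \ref{thmpadic} to curves with additive reduction.
\end{remark}

Section \ref{secPrelim} collects what we need on modular parametrizations, Green functions, and square-free levels. In Section \ref{secProofs} we prove Theorems \ref{thmfibre} and \ref{thmequi}, then Theorem \ref{thmheight}, and finally Theorem \ref{thmpadic} and its corollary.

\section{Preliminaries}\label{secPrelim}

Implied constants depend at most on $\eps$. We write $\Gamma=\Gamma_0(N)$, $Y=\Gamma\backslash\HH$, $d\mu=y^{-2}dx\,dy$, and
$$\nu=[\SLZ:\Gamma]=N\prod_{p\mid N}(1+p^{-1})\ll N^{1+\eps},\qquad \ell=\log(2d).$$
Thus $\mu(Y)=\pi\nu/3$. The set $Y_T=\{\tau\in Y:\Ht(\tau)\leq T\}$ is compact.

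\subsection{Weierstrass mock modular forms and the modular degree}

Let $A$ be the area of $\C/\Lambda$. There is a unique constant $G_2^*(\Lambda)$ for which
$$\widehat\zeta(z)=\zeta(\Lambda;z)-G_2^*(\Lambda)z-\pi\overline z/A$$
is $\Lambda$-periodic, and $\Zed_E=\zeta(\Lambda;\Eich)-G_2^*(\Lambda)\Eich$. Hence $\calP_E$ is the non-cuspidal part of the divisor $\phi^*(0)$. It is stable under $\operatorname{Gal}(\overline\Q/\Q)$, because $\phi$ is defined over $\Q$.

Put $\|f\|^2=\int_Y|f|^2dx\,dy$. Since $\Eich'=2\pi if$, we have
\begin{equation}\label{eqdegree}
4\pi^2\|f\|^2=dA,
\end{equation}
and $\phi$ pushes $\mu_f$ forward to the Haar probability measure of $\C/\Lambda$. We use two further facts. First, the period lattice of a N\'eron differential of $E$ is $c\Lambda$, where the Manin constant $c$ is a positive integer \cite{Edixhoven}, equal to $1$ if $N$ is square-free \cite{Ces}. Second, $\|f\|^2\gg N^{1-\eps}$ by Hoffstein and Lockhart \cite{HL}; see also \cite{Murty}.

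Write $\Lambda=\omega(\Z\tau_0+\Z)$ with $\tau_0$ in the standard fundamental domain, and let $y_0=\Im\tau_0$. Then $\omega$ is a shortest non-zero period and $A=|\omega|^2y_0$. Let $\Delta_E$ be the minimal discriminant. The lower bound for $d$ in the next lemma is well known, see \cite{Watkins}.

\begin{lemma}\label{lemsize}
We have $d\gg N^{7/6-\eps}$, $A\ll1$, and $d^{-1}\ll|\omega|\ll1$. Each of $y_0$, $\log N$, and $\log|\Delta_E|$ is $O(\ell)$. Moreover,
\begin{equation}\label{eqsaving}
\nu\ell/d\ll N^{-1/6+\eps}.
\end{equation}
\end{lemma}
\begin{proof}
From $\Delta_E=(2\pi/c\omega)^{12}\eta(\tau_0)^{24}$ we get
$$A^6|\Delta_E|\leq(2\pi)^{12}y_0^6|\eta(\tau_0)|^{24}\ll e^{-y_0}.$$
So $A\ll1$, and \eqref{eqdegree} gives $d\gg N^{1-\eps}|\Delta_E|^{1/6}e^{y_0/6}$. As $N\mid\Delta_E$, this proves the bounds on $d$, $y_0$, $N$, and $\Delta_E$. Next, $|\omega|^2=A/y_0\ll 1$ and $|\omega|^{-2}=y_0/A\ll d\ell\ll d^2$. Finally, \eqref{eqsaving} follows from $\ell/d\ll d^{-1+\eps}$.
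\end{proof}

\begin{lemma}\label{lemcount}
Every fibre of $\phi$ has $d+O(\nu)$ points in $Y$, whether or not they are counted with multiplicity.
\end{lemma}
\begin{proof}
There are at most $\nu$ cusps. If $g$ is the genus of $X_0(N)$, then the ramification indices satisfy $\sum(e_x-1)=2g-2\leq\nu/6$ by the Riemann--Hurwitz formula.
\end{proof}

In particular, $\Zed_E$ is holomorphic on $\HH$ for only finitely many $E$. Brunault \cite{Brunault} used the growth of the modular degree in the same way for parametrizations by modular units.

\subsection{The Green function}

For $z\in\C\setminus\Lambda$ put $u=e^{2\pi iz/\omega}$, $q_0=e^{2\pi i\tau_0}$, $b=\Im(z/\omega)/y_0$, and
$$G(z)=-\pi y_0\left(b^2-b+\tfrac16\right)+\log|1-u|+\sum_{n\geq1}\log\left|(1-q_0^nu)(1-q_0^nu^{-1})\right|.$$
This is the negative of the N\'eron function, and it is $\Lambda$-periodic \cite[Chapter VI, \S3]{Sil2}. It satisfies $2\partial_zG=\widehat\zeta$ and, as a distribution on $\C$,
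\begin{equation}\label{eqLaplace}
\nabla^2G=2\pi\Big(\sum_{\lambda\in\Lambda}\delta_\lambda-\frac1A\Big).
\end{equation}
Let $r(z)=\operatorname{dist}(z,\Lambda)/|\omega|$ and $\log^+=\max(\log,0)$.

\begin{lemma}\label{lemGreen}
We have $G(z)=-\log^+(1/r(z))+O(\ell)$. The mean of $1/r$ over $\C/\Lambda$ is $O(1)$.
\end{lemma}
\begin{proof}
We may assume $|b|\leq\frac12$ and $|\Re(z/\omega)|\leq\frac12$. The first term of $G$ is then $O(y_0)$, and the series is $O(1)$ because $y_0\geq\sqrt3/2$. Also $\log|1-u|=-\log^+|\omega/z|+O(y_0)$. Every non-zero lattice point has distance at least $\sqrt3|\omega|/4$ from $z$, so $\log^+|\omega/z|=\log^+(1/r(z))+O(1)$. The first claim now follows from Lemma \ref{lemsize}. The mean of $1/r$ is at most $1+2\pi|\omega|^2/A\ll1$.
\end{proof}

\subsection{Mass equidistribution}

We need the weight $2$ case of \cite[Theorem 1.1]{NPS}. For square-free levels it is due to Nelson \cite{Nelson}.

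\begin{theorem}\label{thmQUE}
Let $\psi$ be a bounded continuous function on $\SLZ\backslash\HH$. If $f$ runs through newforms of weight $2$ on $\Gamma_0(N)$ with $N\to\infty$, then $\int\psi\,d\mu_f\to\frac3\pi\int_{\SLZ\backslash\HH}\psi\,d\mu$.
\end{theorem}

\subsection{Square-free levels and heights}\label{secsqfree}

Let $N$ be square-free. The cusps are the points $W_Q\infty$, where $W_Q$ is the Atkin--Lehner involution for $Q\mid N$. The cusp $W_Q\infty$ is rational and has width $Q$, and $W_Q\tau$ is $\SLZ$-equivalent to $Q\tau$. So for $T\geq1$ the set $Y\setminus Y_T$ is the disjoint union of the regions
\begin{equation}\label{eqcusp}
\{W_Q\tau:0\leq x<1,\ y>T/Q\},\qquad Q\mid N,
\end{equation}
on which $\Ht(W_Q\tau)=Qy$. Since $f|W_Q=\epsilon_Qf$ with $\epsilon_Q=\pm1$, we have
\begin{equation}\label{eqAL}
\phi\circ W_Q=P_Q+\epsilon_Q\phi,\qquad P_Q=\phi(W_Q\infty)\in E(\Q).
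\end{equation}
The point $P_Q$ is torsion by the Manin--Drinfeld theorem, and its order is at most $12$ by Mazur's theorem \cite{Mazur}.

Define the $\SLZ$-invariant function $H(\tau)=-\log(y^6|\eta(\tau)|^{24})$. It satisfies $\Delta_0H=-6$. Suppose that $j(\tau)$ is algebraic, with conjugates $j(\tau_1),\dots,j(\tau_n)$, and fix an embedding $\overline\Q\subset\C_p$ for every $p$. The stable Faltings height is given by \cite[Proposition 1.1]{Sil3}
\begin{equation}\label{eqFaltings}
h_F(\tau)=\frac1{12n}\sum_{i=1}^n\Big(H(\tau_i)+\sum_p\log^+|j(\tau_i)|_p\Big)-\log2\pi.
\end{equation}

\section{Proofs}\label{secProofs}

\subsection{Proof of Theorems \ref{thmfibre} and \ref{thmequi}}

The function $G(\phi-w)$ is large only where $\phi$ is close to $w$. This can happen on a sizeable set only where the derivative of $\phi$ is small. We therefore begin with the small values of the $\Gamma$-invariant function $F=y|f|$.

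\begin{lemma}\label{lemsmall}
For $T\geq1$ we have $\int_{Y_T}\log^+(1/F)\,d\mu\ll\nu\log(NT)$.
\end{lemma}
\begin{proof}
The function $f/q$ is holomorphic for $|q|<1$ and equals $1$ at $q=0$. By Jensen's formula,
$$\int_0^1\log F(x+iy)\,dx\geq\log y-2\pi y.$$
The Hasse bound gives $|a(n)|\leq2n$, so $F\leq y/(2\sinh^2\pi y)\leq1/y$. Together these yield
$$\int_0^1\log^+\frac1{F(x+iy)}\,dx\leq2\log\frac1y+2\pi\qquad(0<y\leq1).$$
For $R\geq2$ we integrate this against $y^{-2}dy$ over $[R^{-2},1]$ and fold the strip onto $Y$. We obtain
\begin{equation}\label{eqfold}
\int_Yn_R(\tau)\log^+\frac1{F(\tau)}\,d\mu\ll R^2\log R,
\end{equation}
where $n_R(\tau)$ is the number of $\alpha\in\Gamma_\infty\backslash\Gamma$ with $R^{-2}\leq\Im\alpha\tau\leq1$.

It remains to bound $n_R$ from below on $Y_T$. Let $L=y^{-1/2}(\Z\tau+\Z)$ and $M=y^{-1/2}(\Z N\tau+\Z)$. The cosets $\alpha$ correspond to the pairs $\pm v$ of primitive vectors of $L$ which lie in $M$, and $\Im\alpha\tau=|v|^{-2}$. The lattice $L$ has covolume $1$. Since $\Ht(\tau)\leq T$, it has a basis of vectors of length $O(\sqrt T)$, and its non-zero vectors have length at least $T^{-1/2}$.

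For $e\geq1$, the lattice $M_e=\{v\in L:ev\in M\}$ has index $N/\gcd(N,e)$ in $L$ and contains $NL$. So it has a fundamental domain of diameter $O(N\sqrt T)$, and the number of its vectors with $0<|v|\leq R/e$ is
$$\frac{\pi R^2\gcd(N,e)}{Ne^2}+O\Big(\frac{RN\sqrt T}{e}+N^2T\Big).$$
There are no such vectors if $e>R\sqrt T$. We apply M\"obius inversion over $e\leq R\sqrt T$ and complete the sum of the main terms at a cost of $O(R)$. The number of primitive vectors of $L$ in $M$ with $|v|\leq R$ is therefore
$$\frac{\pi R^2}{N}\prod_{p\mid N}\Big(1-\frac1p\Big)\prod_{p\nmid N}\Big(1-\frac1{p^2}\Big)+O\big(R^{3/2}N^2T^{3/2}\big).$$
The main term equals $6R^2/(\pi\nu)$. At most two primitive vectors have $|v|<1$. Taking $R=(C\nu N^2T^{3/2})^2$ with a large absolute constant $C$, we get $n_R\geq R^2/(4\nu)$ on $Y_T$. As $\log R\ll\log(NT)$, the lemma follows from \eqref{eqfold}.
\end{proof}

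\begin{proposition}\label{proppot}
For all $w\in\C/\Lambda$ and $T\geq1$ we have
$$\int_{Y_T}|G(\phi(\tau)-w)|\,d\mu\ll\nu(\ell+\log T).$$
\end{proposition}
\begin{proof}
Abbreviate $r(\phi(\tau)-w)$ to $r$. By Lemma \ref{lemGreen}, almost everywhere
$$|G(\phi-w)|\leq\log\Big(1+\frac{F^2}{r}\Big)+2\log^+\frac1F+O(\ell).$$
The last two terms contribute $O(\nu(\ell+\log T))$ by Lemmas \ref{lemsmall} and \ref{lemsize}. For the first term, note that $F^2d\mu=\|f\|^2d\mu_f$ and that $\phi_*\mu_f$ is Haar measure. Lemma \ref{lemGreen} and \eqref{eqdegree} therefore give
$$\int_Y\frac{F^2}{r}\,d\mu\ll\|f\|^2\ll d.$$
By concavity of the logarithm,
\[\int_Y\log\Big(1+\frac{F^2}r\Big)d\mu\leq\mu(Y)\log\Big(1+\frac1{\mu(Y)}\int_Y\frac{F^2}r\,d\mu\Big)\ll\nu\ell.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfibre}]
Pulling \eqref{eqLaplace} back along $\Eich-w$ gives the identity of distributions on $\HH$
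$$\nabla^2G(\Eich-w)=2\pi\Big(\sum_{\phi(\tau)=w}m_\tau\delta_\tau-\frac{4\pi^2|f|^2}{A}\Big),$$
where $m_\tau$ is the local degree of $\Eich$ at $\tau$. This degree is the ramification index of $\phi$ times the order of the stabilizer of $\tau$ in $\Gamma/\{\pm1\}$. Write $\psi=\sum_{\alpha\in\Gamma/\{\pm1\}}\psi_0\circ\alpha$ with $\psi_0\in C_c^\infty(\HH)$, and pair the identity with $\psi_0$. By \eqref{eqdegree} the result is
\begin{equation}\label{eqkey}
\sum_{\phi(\tau)=w}\psi(\tau)-d\int\psi\,d\mu_f=-\frac1{2\pi}\int_YG(\phi-w)\,\Delta_0\psi\,d\mu,
\end{equation}
where the sum now runs over points of $Y$. The theorem follows from Proposition \ref{proppot} and \eqref{eqsaving}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmequi}]
For smooth $\psi$ of compact support the claim follows from Theorems \ref{thmfibre} and \ref{thmQUE}. The measures $\frac1d\sum_{\phi(\tau)=w}\delta_\tau$ have mass at most $1$ and the limit has mass $1$. So no mass escapes, and the convergence extends to bounded continuous $\psi$.
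\end{proof}

\subsection{Proof of the height formula}

We first treat the finite places in \eqref{eqFaltings}. The next proposition contains Theorem \ref{thmheight}(i).

\begin{proposition}\label{propint}
Let $N$ be square-free. If $\tau\in\calP_E$ and $|j(\tau)|_p>1$, then $p=2$, $|j(\tau)|_2\leq2^N$, and $E(\Q)$ has a point of order $2$. Moreover,
$$\sum_{\tau\in\calP_E}\log^+|j(\tau)|_2\leq\nu\log2.$$
\end{proposition}
\begin{proof}
For $q\in\C_p$ with $0<|q|_p<1$, let $x_q\in X_0(N)(\C_p)$ be the Tate curve $\C_p^\times/q^\Z$ with its subgroup of $N$-th roots of unity. A pole $x$ with $|j(x)|_p>1$ is a Tate curve with some cyclic subgroup $C$ of order $N$. Let $Q$ be the product of those primes $l\mid N$ for which $C[l]$ is not the group of $l$-th roots of unity. Then $W_Qx=x_q$, where $q$ is a $Q$-th root of the Tate parameter of $x$. Hence $|j(x)|_p=|q|_p^{-Q}$, and \eqref{eqAL} gives
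\begin{equation}\label{eqtorsion}
\phi(x_q)=-\epsilon_QP_Q.
\end{equation}

The section $\infty$ lies in the smooth locus of the integral model of $X_0(N)$, and the Tate curve identifies the completion along it with $\operatorname{Spf}\Z[[q]]$ \cite[VII.2]{DR}. Let $z$ be the usual parameter of the formal group of a minimal Weierstrass model of $E$. By the N\'eron mapping property, $z\circ\phi$ is a power series $U(q)\in q\Z[[q]]$. Its linear coefficient is $\pm c=\pm1$. So $U$ is an isometry of the open unit disc of $\C_p$ with nowhere vanishing derivative, and $\phi(x_q)$ is the point of the formal group with parameter $U(q)\neq0$.

By \eqref{eqtorsion}, this is a non-zero rational torsion point in the kernel of reduction modulo $p$. Its order is then a power $p^n$, and
$$1\leq v_p(U(q))\leq\frac1{p^n-p^{n-1}}$$
by \cite[Theorem IV.6.1]{Sil1}. Thus $p^n=2$ and $v_2(q)=1$, so that $|j(x)|_2=2^Q$. For each $Q$, equation \eqref{eqtorsion} has at most one solution $q$, and $\phi$ is unramified there. The last claim follows from $\sum_{Q\mid N}Q=\nu$.
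\end{proof}

The function $H$ is unbounded, so Theorem \ref{thmfibre} does not apply to it directly.

\begin{proposition}\label{proparch}
For square-free $N$ we have
$$\frac1d\sum_{\tau\in\calP_E}H(\tau)=\int H\,d\mu_f+O(N^{-1/6+\eps}).$$
\end{proposition}
\begin{proof}
Since $|\omega|\gg1/d$, there is an absolute constant $C\geq1$ such that
$$\tfrac12e^{-2\pi y}\leq|\Eich(\tau)|\leq|\omega|/24\qquad\text{for }y\geq C\ell.$$
Consider $\phi(W_Q\tau)=P_Q+\epsilon_Q\Eich(\tau)$ in this range. If $P_Q\neq0$, then $r(P_Q)\geq1/12$ because $P_Q$ has order at most $12$, and so $r(\phi(W_Q\tau))\geq1/24$. If $P_Q=0$, then $r(\phi(W_Q\tau))=|\Eich(\tau)/\omega|\gg e^{-2\pi y}$. In both cases $W_Q\tau$ is not a pole, and Lemma \ref{lemGreen} gives
\begin{equation}\label{eqGcusp}
G(\phi(W_Q\tau))\ll y\qquad(y\geq C\ell).
\end{equation}

Put $T=CN\ell$. By \eqref{eqcusp}, all poles lie in $Y_T$. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. We apply \eqref{eqkey} with $w=0$ to $\psi=H\cdot\chi(\Ht/T)$, which agrees with $H$ at every pole.

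On $Y_T$ we have $\Delta_0\psi=-6$. By Proposition \ref{proppot}, this part of the integral in \eqref{eqkey} is $O(\nu\ell)$. On $Y_{2T}\setminus Y_T$ we have $\Delta_0\psi\ll T$, because $H\ll y$ and $\partial_yH\ll1$ for $y\geq1$. By \eqref{eqcusp} and \eqref{eqGcusp}, this part is
$$\ll T\sum_{Q\mid N}\int_{T/Q}^{2T/Q}\frac{dy}y\ll N^{1+\eps}\ell.$$
Finally, $\mu_f$ is invariant under the $W_Q$ and $\|f\|\gg1$, so
$$d\int|H-\psi|\,d\mu_f\ll d\sum_{Q\mid N}\int_{C\ell}^\infty Qy\,e^{-4\pi y}dy\ll\nu.$$
We divide by $d$ and use \eqref{eqsaving}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmheight}]
Part (i) follows from Proposition \ref{propint}, since the embeddings $\overline\Q\subset\C_p$ were arbitrary. As $\calP_E$ is Galois stable, we may sum \eqref{eqFaltings} over it. Lemma \ref{lemcount} and Propositions \ref{propint} and \ref{proparch} then give
\begin{equation}\label{eqmean}
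\frac1d\sum_{\tau\in\calP_E}h_F(\tau)=\frac1{12}\int H\,d\mu_f-\log2\pi+O(N^{-1/6+\eps}).
\end{equation}

We evaluate the integral by the Rankin--Selberg method. Let $\Eis(\tau,s)=\sum_{\alpha\in\Gamma_\infty\backslash\SLZ}(\Im\alpha\tau)^s$. Kronecker's limit formula reads
\begin{equation}\label{eqKronecker}
\Eis(\tau,s)=\frac3\pi\Big(\frac1{s-1}+2\gamma-2\log2-2\frac{\zeta'}{\zeta}(2)+\frac16H(\tau)\Big)+O(s-1),
\end{equation}
where $\zeta$ is now Riemann's function. Unfolding at each cusp $W_Q\infty$ gives
$$J(s):=\int_Y\Eis(\tau,s)|f|^2dx\,dy=\Big(\sum_{Q\mid N}Q^s\Big)\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\sum_{n\geq1}\frac{a(n)^2}{n^{s+1}}.$$
The Euler factor of the last series is $(1+p^{-s})L_p(\Sym^2f,s)$ for $p\nmid N$. For $p\mid N$ it is $(1-p^{-s-1})^{-1}=L_p(\Sym^2f,s)$. Since $\sum_{Q\mid N}Q^s=N^s\prod_{p\mid N}(1+p^{-s})$, we obtain
$$J(s)=N^s\,\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\,\frac{\zeta(s)}{\zeta(2s)}\,L(\Sym^2f,s).$$
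Using $\Gamma'(2)/\Gamma(2)=1-\gamma$, the constant term of $J$ at $s=1$ divided by its residue is
$$\log N+1-\log4\pi-2\frac{\zeta'}\zeta(2)+\frac{L'}L(\Sym^2f,1).$$
Because $f$ decays exponentially at the cusps, we may also compute this ratio by integrating \eqref{eqKronecker} term by term. Comparing the two results gives
$$\frac16\int H\,d\mu_f=\log N+\frac{L'}L(\Sym^2f,1)+1-2\gamma-\log\pi.$$
Inserting this into \eqref{eqmean} proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmpadic} and Corollary \ref{cortrans}}

We work with Berkovich analytic curves over $\C_p$ and refer to \cite{Berkovich,BPR} for their structure. We use that open discs and open annuli are contractible, and that an invertible analytic function on an open disc has constant absolute value. On an open annulus with coordinate $t$, an invertible analytic function has the form $\beta t^m(1+h)$ with $\beta\in\C_p^\times$, $m\in\Z$, and $|h|_p<1$.

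\begin{proof}[Proof of Theorem \ref{thmpadic}]
By \cite[VI.6.9]{DR}, the reduction of $X_0(N)$ modulo $p$ consists of two smooth components crossing at the supersingular points, and $W_p$ interchanges them. The number $n$ of crossings is at most $g+1\ll\nu$. The components give two points $\xi_\infty$ and $\xi_0$ of $X_0(N)^{\mathrm{an}}$, the first belonging to the component through $\infty$. Their complement is a disjoint union of open discs and of the supersingular annuli
$$\mathcal A_i=\{0<v_p(t)<k_i\},\qquad k_i\geq1,\quad 1\leq i\leq n.$$
We orient each annulus so that the end $v_p(t)=0$ is attached to $\xi_\infty$.

The modular unit $u=(\eta(\tau)/\eta(p\tau))^{24}$ has an invertible $q$-expansion over $\Z$ and satisfies $u\circ W_p=p^{12}/u$. So $v_p(u)$ is $0$ at $\xi_\infty$ and $12$ at $\xi_0$. It is an affine function of $v_p(t)$ on $\mathcal A_i$, whence
\begin{equation}\label{eqtheta}
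\theta_p=v_p(t)/k_i\qquad\text{on }\mathcal A_i.
\end{equation}

Over $\C_p$ the curve $E$ is a Tate curve $\mathbb G_m/q_E^\Z$. Here $\delta=v_p(q_E)=v_p(\Delta_E)\ll\ell$ by Lemma \ref{lemsize}. The valuation induces a continuous map $\rho\colon E^{\mathrm{an}}\to\R/\delta\Z$. On each of the above discs and annuli, $\phi$ lifts to the covering $\mathbb G_m^{\mathrm{an}}$. Hence $\rho\circ\phi$ is constant on each disc, and by continuity its value there is $\rho(\phi(\xi_\infty))$ or $\rho(\phi(\xi_0))$.

On $\mathcal A_i$ write the lift as $\beta_it^{m_i}(1+h_i)$. If $m_i=0$, then $\rho\circ\phi$ is constant on $\mathcal A_i$. If $m_i\neq0$, then by the Newton polygon each $z\in\C_p^\times$ with $v_p(z)\in v_p(\beta_i)+m_ik_i\cdot(0,1)$ has exactly $|m_i|$ preimages, counted with multiplicity. They all satisfy $v_p(\beta_i)+m_iv_p(t)=v_p(z)$, and no other $z$ has a preimage.

Let $w\in E(\C_p)$, and let $I\subseteq(0,1)$ be an interval. Denote by $n(w,I)$ the number of points of $\phi^{-1}(w)$ which lie in an annulus with $m_i\neq0$ and satisfy $\theta_p\in I$. The lifts of $w$ have distinct valuations, which form the coset $\rho(w)$ of $\delta\Z$. By \eqref{eqtheta},
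\begin{equation}\label{eqcount}
n(w,I)=\sum_i|m_i|\cdot\#\big(\rho(w)\cap(v_p(\beta_i)+m_ik_iI)\big)=|I|\,S+O(B),
\end{equation}
where $S=\delta^{-1}\sum_im_i^2k_i$ and $B=\sum_i|m_i|$.

Take $I=(0,1)$. The middle expression in \eqref{eqcount} is then a step function of $\rho(w)\in\R/\delta\Z$ with mean $S$. Outside the annuli with $m_i\neq0$, the function $\rho\circ\phi$ takes only finitely many values. So the step function equals $d$ on a dense set, and therefore $S=d$. By the Cauchy--Schwarz inequality and \eqref{eqsaving},
$$B\leq(n\delta d)^{1/2}\ll(\nu\ell d)^{1/2}\ll d\,N^{-1/12+\eps}.$$
Now let $w=0$. For $I=(0,1)$, formula \eqref{eqcount} shows that all but $O(B)$ of the $d$ points of $\phi^*(0)$ lie in supersingular annuli with $m_i\neq0$. For general $I$ it gives the asserted count.
\end{proof}

\begin{remark*}
The identity $S=d$ is the familiar expression for the modular degree in terms of the monodromy pairing; compare \cite{RT}.
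\end{remark*}

\begin{proof}[Proof of Corollary \ref{cortrans}]
Fix a prime $p\mid N$. At a CM point, Deuring's factorization of the singular values of $\eta(\tau)^{24}/\eta(p\tau)^{24}$ \cite[\S22]{Deuring} shows that $\theta_p$ or $1-\theta_p$ belongs to
$$\{0\}\cup\Big\{\frac1{p^k(p+1)},\ \frac1{2p^k}\ :\ k\geq0\Big\}.$$
The three kinds of values correspond to $p$ being split, inert, or ramified in the CM field. So the values of $\theta_p$ at CM points are covered by two intervals of length $1/N$ and $O(\log N)$ single points. By Theorem \ref{thmpadic}, the proportion of CM points in $\calP_E$ is $O(N^{-1/12+\eps})$. At every other pole, $j(\tau)$ is algebraic and $\tau$ is not imaginary quadratic. Hence $\tau$ is transcendental by Schneider's theorem \cite{Schneider}.
\end{proof}

\end{document}
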